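# Global regular solutions of Kolmogorov's turbulence model by a single contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kosewski and Kubica proved that Kolmogorov's two-equation model on the three-dimensional torus has a unique regular solution for as long as an explicit smallness condition on the data holds. We give a short, self-contained proof of their theorem. A change of unknowns turns the model into three heat equations with right-hand sides that are small uniformly in time. Banach's fixed point theorem then gives existence and uniqueness on the whole time interval. The proof uses no local existence theorem, maximum principle or nonlinear energy estimate, and it covers a larger set of data.

## 1. Introduction

### The problem

Let $\Omega=\prod_{i=1}^3(0,L_i)$, with periodic boundary conditions. Kolmogorov's model is

$$
\begin{aligned}
v_t+v\cdot\nabla v-2\nu_0\operatorname{div}\Big(\frac b\omega Dv\Big)&=-\nabla p,\qquad \operatorname{div}v=0,\\
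\omega_t+v\cdot\nabla\omega-\kappa_1\operatorname{div}\Big(\frac b\omega\nabla\omega\Big)&=-\kappa_2\omega^2,\\
b_t+v\cdot\nabla b-\kappa_3\operatorname{div}\Big(\frac b\omega\nabla b\Big)&=-b\omega+\kappa_4\frac b\omega|Dv|^2 .
\end{aligned}\tag{1}
$$

Here $Dv$ is the symmetric gradient, and the coefficients $\nu_0,\kappa_1,\dots,\kappa_4$ are positive. We write $\kappa=\kappa_2$, and $\lambda$ for the first positive eigenvalue of $-\Delta$. Thus $\lambda^{-1/2}$ is the Poincaré constant.

All function spaces are periodic. The initial data $v_0,\omega_0,b_0$ always belong to $H^2$, with $v_0$ divergence free and of mean zero. For $0<T\le\infty$ put

$$
\mathcal W(T)=L^2_{\rm loc}([0,T);H^3)\cap H^1_{\rm loc}([0,T);H^1)\subset C([0,T);H^2).
$$

The solution class $\mathcal X(T)$ consists of the triples $(v,\omega,b)$ with components in $\mathcal W(T)$ and with $v$ divergence free and of mean zero. In this class, while $\omega>0$, the weak form of (1) is equivalent to (1) holding almost everywhere.

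### The theorem of Kosewski and Kubica

Suppose that $\kappa>\frac12$, $\ 0<b_{\min}\le b_0$ and $0<\omega_{\min}\le\omega_0\le\omega_{\max}$. Define

$$
w(t)=\frac{\omega_{\min}}{1+\kappa\omega_{\min}t},\qquad
\mu(t)=\frac{b_{\min}}{\omega_{\max}}(1+\kappa\omega_{\max}t)^{1-1/\kappa},
$$

$$
N^2=\|\Delta v_0\|_{L^2}^2+\|\Delta\omega_0\|_{L^2}^2+\|\Delta b_0\|_{L^2}^2,\qquad
\sigma(t)=\int_0^t\mu,\qquad Y=N^2e^{-\lambda\sigma},
$$

$$
\beta(t)=\frac{\|b_0\|_{L^1}+\frac12(1+I)\|v_0\|_{L^2}^2}{(1+\kappa\omega_{\min}t)^{1/\kappa}} .
$$

Here, with $y=b_{\min}/\omega_{\max}^2$,

$$
I=\Gamma\Big(\frac{2\kappa}{2\kappa-1}\Big)\Big(\frac{\omega_{\min}}{\omega_{\max}}\Big)^{\min\{1,1/\kappa\}}\Big(\frac{(2\kappa-1)e^{2\lambda y}}{2\lambda y}\Big)^{1/(2\kappa-1)} .
$$

We shall only use that $I\ge0$. Finally, set

$$
\begin{aligned}
Z_0={}&\beta+\big(\|v_0\|_{L^2}^2e^{-2\lambda\sigma}+\beta^2\big)^{1/4}Y^{1/4}
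+\Big(1+\frac1w+\frac\beta w+\frac\beta{w^2}\Big)Y^{1/2}\\
&+\Big(\frac1w+\frac1{w^2}+\frac\beta{w^2}+\frac\beta{w^3}\Big)Y
+\Big(\frac1{w^2}+\frac1{w^3}\Big)Y^{3/2}.
\end{aligned}
$$

**Theorem 1** (Kosewski–Kubica [1, Theorem 2]). *Let $\kappa>\frac12$. There is a constant $C_*$, depending only on $\Omega$ and the coefficients, with the following property. If $T\in(0,\infty]$ and*

$$
\mu(t)>C_*Z_0(t)\qquad\text{for }0\le t<T,\tag{2}
$$

*then (1) has a unique solution in $\mathcal X(T)$ with initial data $(v_0,\omega_0,b_0)$.*

The proof in [1] normalizes the coefficients other than $\kappa$, and the general case is stated there in a remark. We treat arbitrary positive coefficients.

### Previous work

Global weak solutions were constructed by Mielke and Naumann [5] and by Bulíček and Málek [6]. Local regular solutions were obtained by Kosewski and Kubica [2] in $H^2$, and by Kosewski [3] in $H^s(\mathbb T^d)$ with $s>d/2$. Cuvillier, Fanelli and Salguero [4] proved local well-posedness for $s>1+d/2$, allowing $b_0$ to vanish.

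To my knowledge, the only previous proof of Theorem 1 is the one in [1]. It combines:

- the local existence theorem and lifespan bound of [2];
- comparison principles for $\omega$ and $b$;
- a separate energy argument for uniqueness;
- decay estimates for $\|v\|_{L^2}$ and $\|b\|_{L^1}$;
- a term-by-term estimate of the twice differentiated system, using eight Sobolev and Gagliardo–Nirenberg inequalities;
- a bootstrap and continuation argument.

### What is new

We replace these steps by one substitution and one contraction. The analytic input is the Sobolev product estimate and the energy estimate for the linear heat equation.

For constants $\omega_*,b_*>0$, system (1) has the well-known homogeneous solution $(0,\bar\omega,\bar b)$, see [5], where

$$
\tau=1+\kappa\omega_*t,\qquad \bar\omega=\omega_*\tau^{-1},\qquad \bar b=b_*\tau^{-1/\kappa}.
$$

Put

$$
m=\bar b/\bar\omega,\qquad s(t)=\int_0^tm,\qquad h=\min\{m,\bar b^{1/2}\},\qquad \gamma=\nu_0\lambda/2 .
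$$

Throughout, $\|f\|=\|(1-\Delta)f\|_{L^2}$ is the $H^2$ norm. We prove the following result and deduce Theorem 1 from it.

**Theorem 2.** *There is $c>0$, depending only on $\Omega$ and the coefficients, with the following property. Let $\omega_*,b_*,\delta>0$ and $T\in(0,\infty]$. Suppose that*

$$
\rho(t):=\delta e^{-\gamma s(t)}\le h(t)\qquad\text{for }0\le t<T,\tag{3}
$$

$$
\frac{\|v_0\|}{\delta}+\frac{\|\omega_0-\omega_*\|}{\omega_*}+\frac{\|b_0-b_*\|}{b_*}\le c .\tag{4}
$$

*Then (1) has a unique solution in $\mathcal X(T)$ with initial data $(v_0,\omega_0,b_0)$, and $\omega,b>0$.*

Constructing small global solutions by contraction is classical, going back to Fujita and Kato [7]. The observation that diffusive decay beats every power of $t$ when $\kappa>\frac12$ is from [1]. The new ingredient is the substitution (7), which makes a contraction possible with constants independent of $\omega_*$, $b_*$ and $T$.

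The letter $C$ denotes constants depending only on $\Omega$ and the coefficients.

## 2. Two standard tools

**Products.** Leibniz's rule and the embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$ give

$$
\|fg\|_{H^j}\le C\|f\|\,\|g\|_{H^j},\qquad j=1,2.\tag{5}
$$

In particular $H^2$ is an algebra. By the geometric series, $f\mapsto(1+f)^{-1}$ is a bounded Lipschitz map from a small ball of $H^2$ about $0$ into $H^2$.

If $f\in\mathcal W(T)$ is positive, then $1/f\in\mathcal W(T)$. Indeed, the chain rule and the same embeddings give $1/f\in L^\infty_{\rm loc}H^2$. Then (5) applies to $\nabla(1/f)=-f^{-2}\nabla f$ and $(1/f)_t=-f^{-2}f_t$.

**The heat equation.** For $H^2$-valued functions on $(0,T)$, let $\mathsf L^\infty$, $\mathsf L^2_m$ and $\mathsf L^1$ be the spaces with norms

$$
\sup_t\|z\|,\qquad\Big(\int_0^Tm\|z\|^2dt\Big)^{1/2},\qquad\int_0^T\|z\|\,dt .
$$

Let $E_T$ be the Banach space of all $z\in C([0,T);H^2)$ with

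$$
\|z\|_{E_T}:=\|z\|_{\mathsf L^\infty}+\|\nabla z\|_{\mathsf L^2_m}<\infty .
$$

**Lemma 3.** *Let $k>0$, $\alpha\in\{0,\lambda/2\}$, $z_0\in H^2$, $F\in\mathsf L^2_m$ and $G\in\mathsf L^1$. If $\alpha\neq0$, assume that $z_0$ and $G$ have spatial mean zero. Then*

$$
z_t-km(\Delta+\alpha)z=m\operatorname{div}F+G,\qquad z(0)=z_0,
$$

*has a unique solution in $E_T$, and*

$$
\|z\|_{E_T}\le C_k\big(\|z_0\|+\|F\|_{\mathsf L^2_m}+\|G\|_{\mathsf L^1}\big),\tag{6}
$$

*where $C_k$ depends only on $k$.*

*Proof.* Each Fourier coefficient solves a linear ODE, which gives uniqueness. If $\alpha\ne0$, the mean of $z$ vanishes. So in both cases $\alpha\|z\|^2\le\frac12\|\nabla z\|^2$.

Suppose first that the data have finitely many Fourier modes. Taking the $H^2$ inner product with $z$ gives

$$
\frac12\frac d{dt}\|z\|^2+\frac k2m\|\nabla z\|^2\le m\|F\|\|\nabla z\|+\|G\|\|z\| .
$$

Integrating, we find for every $t<T$ that

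$$
\|z\|_{E_t}^2\le C_k\|z_0\|^2+C_k\big(\|F\|_{\mathsf L^2_m}+\|G\|_{\mathsf L^1}\big)\|z\|_{E_t}.
$$

This gives (6). For general data, the Fourier truncations converge in the norms on the right of (6), by dominated convergence. The corresponding solutions therefore converge in $E_T$ to a solution. ∎

## 3. Proof of Theorem 2

### Step 1. The substitution

Let $\varepsilon\in(0,1)$ be a small constant, fixed in Step 3. Define new unknowns $U=(u,\xi,\eta)$ by

$$
\boxed{\ v=\varepsilon\rho\,u,\qquad \omega=\frac{\omega_*}{\tau+\varepsilon^2\xi},\qquad b=\bar b\,(1+\varepsilon\eta).\ }\tag{7}
$$

We perturb $1/\omega$ because its reaction term is constant. Indeed, by the chain rule, the $\omega$-equation is equivalent to the following equation for $\varphi=1/\omega$:

$$
\varphi_t+v\cdot\nabla\varphi-\kappa_1\operatorname{div}\Big(\frac b\omega\nabla\varphi\Big)=\kappa-2\kappa_1b|\nabla\varphi|^2 .\tag{8}
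$$

The extra power of $\varepsilon$ in front of $\xi$ will make its linear contribution to the $\eta$-equation small.

Write

$$
P=1+\varepsilon^2\xi/\tau,\qquad Q=1+\varepsilon\eta,\qquad R=\eta+\varepsilon\xi Q/\tau .
$$

Then $\omega=\bar\omega/P$ and $b=\bar bQ$, so

$$
\frac b\omega=mPQ=m(1+\varepsilon R).
$$

Since $\rho'=-\gamma m\rho$, $\ \tau'=\kappa\omega_*$ and $\bar b'=-\bar b\bar\omega$, we have

$$
v_t=\varepsilon\rho(u_t-\gamma mu),\qquad
\varphi_t-\kappa=\frac{\varepsilon^2}{\omega_*}\xi_t,\qquad
b_t+b\omega=\varepsilon\bar b\Big(\eta_t-\varepsilon\frac{\omega_*}{\tau^2}\frac{\xi Q}P\Big).
$$

Divide the $v$-equation by $\varepsilon\rho$, equation (8) by $\varepsilon^2/\omega_*$, and the $b$-equation by $\varepsilon\bar b$. Using $2\operatorname{div}Du=\Delta u$ and $\bar b/\omega_*=m/\tau$, we obtain

$$
\begin{aligned}
u_t-\nu_0m(\Delta+\lambda/2)u&=\varepsilon\,\mathbb P\,(m\operatorname{div}F_1+G_1),\\
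\xi_t-\kappa_1m\Delta\xi&=\varepsilon\,(m\operatorname{div}F_2+G_2),\\
\eta_t-\kappa_3m\Delta\eta&=\varepsilon\,(m\operatorname{div}F_3+G_3).
\end{aligned}\tag{9}
$$

Here $\mathbb P$ is the Leray projection, which is orthogonal in $H^2$ and commutes with derivatives, and

$$
\begin{aligned}
F_1&=2\nu_0R\,Du,& G_1&=-\rho\,u\cdot\nabla u,\\
F_2&=\kappa_1R\,\nabla\xi,& G_2&=-\rho\,u\cdot\nabla\xi-2\kappa_1\frac\varepsilon\tau\,m\,Q|\nabla\xi|^2,\\
F_3&=\kappa_3R\,\nabla\eta,& G_3&=-\rho\,u\cdot\nabla\eta+\kappa_4\frac{\rho^2}{\bar b}\,m\,PQ|Du|^2+\frac{\omega_*}{\tau^2}\frac{\xi Q}P .
\end{aligned}
$$

While $\omega>0$, the substitution (7) and its inverse preserve $\mathcal W$, by Section 2. So (1) and (9) are equivalent in this class.

We take $c=\varepsilon^3$ in (4). For small $\varepsilon$, the initial value

$$
U_0=\Big(\frac{v_0}{\varepsilon\delta},\ \frac{\omega_*/\omega_0-1}{\varepsilon^2},\ \frac{b_0/b_*-1}\varepsilon\Big)
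$$

then satisfies $\|U_0\|\le C\varepsilon$.

### Step 2. The right-hand sides

Let $K_T$ be the set of all $U=(u,\xi,\eta)$ with $\|U\|_{E_T}\le1$ and with $u$ divergence free and of mean zero. It is a complete metric space.

Call a function of $U\in K_T$ *controlled in* a space $X$ if it is a bounded Lipschitz map $K_T\to X$, with constants depending only on $\Omega$ and the coefficients. A bounded bilinear operation takes controlled functions to controlled functions, because $fg-\tilde f\tilde g=(f-\tilde f)g+\tilde f(g-\tilde g)$. So (5) and the Cauchy–Schwarz inequality give two rules:

- **(a)** Multiplication by a function controlled in $\mathsf L^\infty$ preserves control in each of $\mathsf L^\infty$, $\mathsf L^2_m$ and $\mathsf L^1$.
- **(b)** If $f$ and $g$ are controlled in $\mathsf L^2_m$, then $mfg$ is controlled in $\mathsf L^1$.

Since $\tau\ge1$, for all small $\varepsilon$ we have $P,Q\ge\frac12$, and $\xi,P,1/P,Q,R$ are controlled in $\mathsf L^\infty$. The gradient $\nabla U$ is controlled in $\mathsf L^2_m$, and so is $u$, by Poincaré's inequality. By (a), **each $F_i$ is controlled in $\mathsf L^2_m$.**

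Apart from the last term of $G_3$, every term of every $G_i$ is a product $mfg$ as in (b), multiplied by a constant and by one of

$$
\frac\rho m,\qquad\frac\varepsilon\tau Q,\qquad\frac{\rho^2}{\bar b}PQ .
$$

These factors are controlled in $\mathsf L^\infty$, because (3) says exactly that $\rho/m\le1$ and $\rho^2/\bar b\le1$. In the last term of $G_3$, the factor $\xi Q/P$ is controlled in $\mathsf L^\infty$, and

$$
\int_0^\infty\frac{\omega_*}{\tau^2}\,dt=\frac1\kappa .
$$

Hence **each $G_i$ is controlled in $\mathsf L^1$.**

### Step 3. Existence

For $U\in K_T$, let $\Phi(U)$ solve the linear system (9) with initial value $U_0$ and with the right-hand sides evaluated at $U$. For the first component, we apply Lemma 3 without $\mathbb P$ and then project the solution. This is allowed because $u(0)$ and $G_1=-\rho\operatorname{div}(u\otimes u)$ have mean zero.

By (6), Step 2 and the bound $\|U_0\|\le C\varepsilon$,

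$$
\|\Phi(U)\|_{E_T}\le C\varepsilon,\qquad
\|\Phi(U)-\Phi(\tilde U)\|_{E_T}\le C\varepsilon\|U-\tilde U\|_{E_T}.\tag{10}
$$

Fix $\varepsilon$ small enough for Steps 1 and 2, and such that $C\varepsilon\le\frac12$ in (10). This choice depends only on $\Omega$ and the coefficients. Then $\Phi$ is a contraction of $K_T$. Its fixed point $U$ solves (9) and satisfies $\|U\|_{E_T}\le\frac12$.

Since $m$ is continuous and positive, $U\in C([0,T);H^2)\cap L^2_{\rm loc}([0,T);H^3)$. By (5), a product of two first derivatives of $U$ has $H^1$ norm at most $C\|\nabla U\|\|U\|$. So every $G_i$ belongs to $L^2_{\rm loc}([0,T);H^1)$, as does every $\operatorname{div}F_i$. By (9), so does $U_t$.

Thus $U\in\mathcal W(T)$. As $P,Q\ge\frac12$, formula (7) defines a solution of (1) in $\mathcal X(T)$ with $\omega,b>0$.

### Step 4. Uniqueness in all of $\mathcal X(T)$

Suppose that $(\tilde v,\tilde\omega,\tilde b)\in\mathcal X(T)$ is a different solution with the same data. Let $[0,t_1]$, with $0\le t_1<T$, be the largest initial interval on which the two solutions agree.

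By continuity, $\tilde\omega>0$ on $[0,t_2]$ for $t_2>t_1$ close to $t_1$. On this interval (7) defines a solution $\tilde U\in E_{t_2}$ of (9). Since $\tilde U=U$ on $[0,t_1]$, continuity in $H^2$ and continuity of the time integral give

$$
\lim_{t_2\downarrow t_1}\|\tilde U\|_{E_{t_2}}\le\|U\|_{E_T}\le\tfrac12 .
$$

So for some $t_2>t_1$, both $U$ and $\tilde U$ are fixed points of $\Phi$ in $K_{t_2}$. But (10) also holds with $t_2$ in place of $T$. Hence $U=\tilde U$ on $[0,t_2)$, contrary to the choice of $t_1$. ∎

## 4. Proof of Theorem 1

We show that (2) implies (3) and (4) when $C_*\ge1$ is large enough.

Let $\omega_*$ and $b_*$ be the means of $\omega_0$ and $b_0$. By Poincaré's inequality,

$$
\|v_0\|+\|\omega_0-\omega_*\|+\|b_0-b_*\|\le CN.\tag{11}
$$

Since $\omega_{\min}\le\omega_*\le\omega_{\max}$ and $b_*\ge b_{\min}$, we have

$$
w\le\bar\omega\le\frac{\omega_{\max}}{1+\kappa\omega_{\max}t},\qquad
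\bar b\ge\frac{b_{\min}}{(1+\kappa\omega_{\max}t)^{1/\kappa}} .
$$

Consequently $\mu\le m$, $\ \sigma\le s$ and $\mu w\le\bar b$. All terms of $Z_0$ are nonnegative, and we need only four of them.

**The scalars.** Apply (2) at $t=0$ to the terms $Y^{1/2}/w$ and $\beta Y^{1/2}/w^2$. Since $\beta(0)\ge|\Omega|b_*$,

$$
C_*N\le\mu(0)w(0)\le b_*,\qquad
C_*N\le\frac{\mu(0)w(0)^2}{\beta(0)}\le\frac{\omega_*}{|\Omega|}.\tag{12}
$$

**The velocity.** Apply (2) to the terms $Y^{1/2}$ and $Y/w$. This gives $C_*Y^{1/2}\le m$ and $C_*Y\le\bar b$. Therefore

$$
Ne^{-\lambda s(t)/2}\le Y(t)^{1/2}\le C_*^{-1/2}h(t)\qquad\text{for }0\le t<T.\tag{13}
$$

Integrating $m=(b_*/\omega_*)\tau^{1-1/\kappa}$ yields

$$
\tau^{2-1/\kappa}=1+\ell s,\qquad \ell=(2\kappa-1)\omega_*^2/b_*>0 .
$$

So $m$ and $\bar b^{1/2}$ are constant multiples of powers of $1+\ell s$, with exponents depending only on $\kappa$. In particular,

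$$
\delta:=\inf_{0\le t<T}e^{\gamma s(t)}h(t)>0,\tag{14}
$$

and (3) holds with this $\delta$.

It remains to replace the rate $\lambda/2$ in (13) by $\gamma$. Let $\theta=\min\{1,\nu_0\}$, so that $\gamma\ge\theta\lambda/2$. Given $t<T$, choose $t'\le t$ with $s(t')=\theta s(t)$. The ratio $(1+\ell s(t'))/(1+\ell s(t))$ lies in $[\theta,1]$, so $h(t')\le Ch(t)$. By (13) at time $t'$,

$$
Ne^{-\gamma s(t)}\le Ne^{-\lambda s(t')/2}\le CC_*^{-1/2}h(t).
$$

Hence $N\le CC_*^{-1/2}\delta$.

Together with (11) and (12), this bounds the left side of (4) by $CC_*^{-1/2}$. Choose $C_*$ so large that this is at most $c$. Theorem 2 now gives a unique solution in $\mathcal X(T)$. ∎

## 5. Two by-products

**Every positive homogeneous state is covered.** At $t=0$, condition (2) gives $b_{\min}/\omega_{\max}>C_*\beta(0)\ge C_*|\Omega|b_{\min}$. It therefore forces $\omega_{\max}<(C_*|\Omega|)^{-1}$, even for constant data. Theorem 2 has no such restriction. For $\kappa>\frac12$, the infimum (14) with $T=\infty$ is positive for all $\omega_*,b_*>0$. So every state $(0,\omega_*,b_*)$ has an $H^2$ neighbourhood of data with unique global solutions.

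**For $\kappa\ge1$, condition (2) is needed only at $t=0$.** In this case $m$ is nondecreasing, and Bernoulli's inequality gives

$$
\frac1{\bar b}=\frac{(1+\ell s)^{1/(2\kappa-1)}}{b_*}\le\frac1{b_*}+\frac s{m(0)^2}\le\frac{1+s}{h(0)^2}.
$$

Thus $h\ge h(0)(1+s)^{-1/2}$, and (14) with $T=\infty$ gives $\delta\ge h(0)/C$. Inequalities (11), (12) and the case $t=0$ of (13) then imply (4) for large $C_*$. So, after enlarging $C_*$ if necessary, the single inequality $\mu(0)>C_*Z_0(0)$ gives a unique global solution.
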